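# Truthful Envy-Free Cake Cutting via Noisy Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a cake can be divided truthfully and without envy when the valuations are accessible only through Robertson–Webb queries. Deterministic protocols cannot do this, and the known protocol that is truthful in expectation is only approximately fair. For any number of agents $n$ and arbitrary nonatomic valuations, we give a finite protocol that is truthful in expectation and returns an exactly envy-free allocation of the whole cake in every run. If the distribution functions of any two distinct valuations differ by at least $\Delta$ on some interval of length $w$, it makes $O\big(n^4(\frac1w+\log\frac n\Delta)\big)$ queries in expectation. For every fixed $n$ and $\Delta\ll w$, we prove a matching lower bound, which holds even for proportionality. In particular, no truthful and exactly fair protocol has a query bound depending on $n$ alone.

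## 1. Introduction

Cake cutting, the division of a heterogeneous divisible resource among agents with different tastes, is a basic model of fair division; see (Robertson & Webb, 1998; Procaccia, 2013) for surveys. Its central fairness notion is *envy-freeness*: no agent should prefer another agent's piece to her own. In the standard Robertson–Webb model, a protocol learns about the valuations by asking the agents to evaluate and cut pieces. Polynomially many such queries are now known to suffice for envy-freeness (Aziz, 2026).

An envy-free protocol protects an agent who answers honestly, but she may still gain by lying. One would like to have truthfulness, exact fairness, and finitely many queries. Each pair of these has been achieved:

- (i) Finite, exactly envy-free protocols go back to Brams & Taylor (1995). They are not truthful.
- (ii) One can take a *perfect partition*, in which every agent values every piece at $1/n$, and hand out the pieces at random (Mossel & Tamuz, 2010; Chen et al., 2013). This is truthful in expectation and exactly envy-free, but no finite protocol finds a perfect partition (Robertson & Webb, 1998).
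- (iii) Using a nearly perfect partition instead gives a finite protocol that is truthful in expectation (Brânzei & Miltersen, 2015). It leaves a small positive envy.

This leaves open whether all three are compatible. As far as we know, the question was unresolved even for two agents. We show that they are compatible for every $n$, that the number of queries is necessarily unbounded, and how that number grows as the valuations become harder to tell apart.

### 1.1 Related Work

We use two fairness notions:

- Envy-free: each agent values her own piece at least as much as any other piece.
- Proportional: each agent gets at least $1/n$ of her value for the cake. This follows from envy-freeness when the whole cake is allocated.

**Envy-free allocation via noisy queries.** Our starting point is the work of Li, Ling, Scarlett & Suksompong (2026) on indivisible goods whose values are observed with noise. They allocate each good by a threshold test. The noise smooths the test, producing negative envy that is *quadratic* in the agents' disagreement. This negative envy then outweighs the fluctuations from goods allocated at random. We use the same idea, with the following differences:

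- Their noise is an obstacle. Our queries are exact, and we add noise to the thresholds on purpose in order to obtain truthfulness.
- They are promised a gap and succeed with high probability. We have no promise, must succeed always, and can never certify that two agents agree.

**Truthful cake cutting.** Kurokawa et al. (2013) ruled out deterministic protocols that are truthful, envy-free and bounded. Brânzei & Miltersen (2015) showed that deterministic truthful protocols leave some agent with nothing. Tao (2022) ruled out deterministic truthful proportional mechanisms even when the valuations are reported in full. The closest positive result is (iii), which attains envy $\varepsilon$ with $O(n^2/\varepsilon)$ queries. Mossel & Tamuz (2010) also reward disagreement, by offering a random partition, but they fall back on a perfect partition.

**Envy-free protocols without incentives.** The first bounded protocol for all $n$ is due to Aziz & Mackenzie (2016). The bound was recently reduced to single-exponential (Ye & Bai, 2026), to polynomial in expectation (Mackenzie & Suzuki, 2026), and to a deterministic polynomial (Aziz, 2026). Our lower bound shows that none of these bounds survives a truthfulness requirement. From Robertson & Webb (1997) and Pikhurko (2000), we borrow the plan of treating agents as identical until they disagree and then using near-exact division.

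**Scoring rules.** Our random threshold is the device of Becker et al. (1964), and its average is the quadratic score of Brier (1950). Freeman et al. (2024) turn such scores into truthful rules for divisible goods. Garg et al. (2025) round a rule of this kind to obtain envy-freeness with high probability for indivisible goods with random values.

### 1.2 Our Contributions

Let $w$ and $\Delta$ measure the width and height of the disagreement between distinct valuations, as defined in Section 2.

- In Section 3, we describe an unbiased rounding procedure, which by itself gives only approximate fairness. It is assembled from known techniques and serves as a building block.
- In Section 4, we give our main result: a finite protocol that is truthful in expectation and always exactly envy-free, using $O\big(n^4(\frac1w+\log\frac n\Delta)\big)$ expected queries.
- In Section 5, we prove a lower bound of $\Omega\big(\frac1n(\frac1w+\log\frac1\Delta)\big)$ expected queries. It holds even if only proportionality is required and cake may be discarded.
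- In Section 6, we show that no finite, exactly fair protocol remains truthful against opponents who react to an agent's answers.

Taken together, for each fixed $n\ge2$ and $\Delta\ll w$,

> *truthful envy-free cake cutting is finite but not bounded, and its expected query complexity is $\Theta\big(\frac1w+\log\frac1\Delta\big)$.*

## 2. Problem Setup

The cake is $[0,1]$ and there are $n\ge2$ agents. Agent $i$ has a *valuation* $V_i$, a nonatomic probability measure with distribution function $F_i(z)=V_i([0,z])$. A *piece* is a finite union of intervals, and we ignore endpoints. An *allocation* is a partition $(A_1,\dots,A_n)$ of the cake into pieces. It is envy-free if $V_i(A_i)\ge V_i(A_j)$ for all $i,j$, and proportional if $V_i(A_i)\ge1/n$ for all $i$. We write $\lambda$ for Lebesgue measure, and logarithms are to base 2.

There are two types of query:

- $\mathrm{Eval}_i(z)$ returns $F_i(z)$.
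- $\mathrm{Cut}_i(\alpha)$ returns the smallest $z$ with $F_i(z)=\alpha$.

In both cases we call $z$ a *mark*. A Robertson–Webb query with an arbitrary left endpoint can be simulated by two of these.

A randomized protocol is a (measurable) family of deterministic protocols indexed by a random seed. It is *finite* if each of them halts on every profile of valuations. It is *always envy-free* (or *always proportional*) if each of them returns such an allocation on every profile.

A *strategy* for an agent chooses her answers as a function of all earlier queries, answers and coin flips. A run that never halts gives utility zero. A protocol is *truthful in expectation* (TIE) if the following holds for every agent $i$ and every profile. When each $j\ne i$ answers according to $V_j$, no strategy gives $i$ a larger value of $\mathbb E[V_i(A_i)]$ than answering according to $V_i$.

For $w,\Delta\in(0,1)$, a profile is *$(w,\Delta)$-separated* if, whenever $V_i\ne V_j$, there is a closed interval of length $w$ on which $|F_i-F_j|\ge\Delta$. Identical valuations are allowed. By continuity, every profile is $(w,\Delta)$-separated for some $w$ and $\Delta$. The protocol is not told these values.

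**Remark 1** *(Discussion of the incentive notion).* The valuations $V_j$ in the definition are arbitrary, so they need not be the opponents' true ones. Hence honesty is a dominant strategy in the induced direct-revelation mechanism, which is the guarantee in (ii) above. In addition, we let the deviating agent adapt to the run. Our upper bound holds against all such deviations, whereas our lower bound uses only deviations that imitate a fixed valuation. Section 6 treats the stronger notion in which the opponents adapt too.

## 3. An Initial Approximate Protocol

Our protocols keep a finite set of marks, including $0$ and $1$, and a *record* $\hat F_i$ of each agent's answers at every mark. A new mark therefore costs $n$ queries. The intervals between consecutive marks are *cells*, and $\hat V_i$ denotes recorded values.

We ask $\mathrm{Cut}_i(\alpha)$ only when $\alpha$ lies strictly between the values of $\hat F_i$ at the ends of a cell, since otherwise an existing mark will do. An answer that is incompatible with a continuous nondecreasing $\hat F_i$ is replaced by linear interpolation. Thus, at all times, each record is consistent with some valuation.

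A *fractional allocation* is a tuple $x=(x_1,\dots,x_n)$ of nonnegative functions that are constant on cells and sum to $1$. We write $V(x_j)=\int x_j\,dV$ and
$$\mathrm{Envy}_{i\to j}(x)=\hat V_i(x_j)-\hat V_i(x_i),$$
and we call $x$ envy-free if all these quantities are nonpositive.

Algorithm 1 rounds a fractional allocation. Steps 2–3 are a randomized form of the refinement method of Alon & Graur (2021). The agents are grouped into *classes*, and the lowest-numbered agent in a class is its *leader*.

> **Algorithm 1: Unbiased Rounding**
>
> **Input:** An envy-free fractional allocation $x$, classes within which $x_i=x_j$, and $\varepsilon\in(0,1)$.
>
> 1. Form at most $2n$ *parts*: $y_j=(1-\frac\varepsilon2)x_j$ for each agent $j$, and a reserve $y_C=\frac\varepsilon2\sum_{j\in C}x_j$ for each class $C$. A cell is *shared* if at least two parts are positive on it.
> 2. *Sparsify.* Consider the polytope of all fractional divisions of the current cells among the parts that preserve every $\hat V_i(y_k)$. Replace $y$ by a random vertex of this polytope with mean $y$.
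> 3. Repeat $T=\lceil\log(12n^3/\varepsilon)\rceil$ times: every agent marks a point bisecting her value of every shared cell, and then we sparsify again.
> 4. Give each cell to part $k$ with probability equal to the value of $y_k$ on it. Call the resulting pieces $Y_k$.
> 5. The leader of each class $C$ distributes all of $Y_C$ among the pieces $(Y_j)_{j\in C}$ so that they become equal for her. Return the resulting pieces $B_1,\dots,B_n$.

**Theorem 1.** *Whatever strategies the agents use, Algorithm 1 makes $O(n^4\log\frac n\varepsilon)$ queries and returns a partition such that:*

- *(a) $|\hat V_i(B_j)-\hat V_i(x_j)|\le\varepsilon$ for all $i,j$;*
- *(b) each leader has the same recorded value for all pieces of her class;*
- *(c) $\mathbb E\big[\sum_{j\in C}V(B_j)\big]=\sum_{j\in C}V(x_j)$ for every class $C$ and every valuation $V$.*

See Appendix A for the proof. Taking $x_i\equiv\frac1n$ and singleton classes gives a TIE protocol with envy at most $2\varepsilon$. Two obstacles prevent this approach from reaching zero envy:

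- If the marginals are $1/n$ and the outcome is always envy-free, then every agent gets exactly $1/n$ almost surely. The partition must then be perfect.
- Any other marginals must reward disagreement wherever the rounding happens to uncover it. An agent might then steer the rounding in order to collect the reward.

## 4. An Exact Protocol

**Theorem 2.** *For every $n\ge2$, Algorithm 2 is finite, TIE, and always envy-free. Imitating any valuation other than one's own is strictly worse in expectation than honesty. On a $(w,\Delta)$-separated profile, the expected number of queries is*
$$O\Big(n^4\Big(\frac1w+\log\frac n\Delta\Big)\Big).$$

We describe the protocol here and prove the theorem in Appendix B. The protocol runs through levels $\ell=1,2,\dots$, with parameters
$$N_\ell=2^\ell\lceil\log n\rceil,\qquad G_\ell=\Big\{\frac k{N_\ell}:1\le k\le N_\ell\Big\},\qquad p_\ell=3\cdot4^{-\ell},\qquad\varepsilon_\ell=2^{-N_\ell}.$$
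The grids $G_\ell$ are nested, and $\sum_{k>\ell}p_k=4^{-\ell}$.

Consider a uniformly random $z\in G_\ell$ and a uniformly random threshold $c\in[0,1]$. If $\hat F_i(z)>c$, agent $i$ buys the interval $[0,z]$ and pays with a fraction $c$ of the whole cake. Her average trade is the function
$$s_i=\frac1{N_\ell}\sum_{z\in G_\ell}\Big(\hat F_i(z)\,\mathbf 1_{[0,z]}-\tfrac12\hat F_i(z)^2\Big).\tag{1}$$
We balance these trades by setting
$$x_i^\ell=\frac1n\Big(1+s_i-\frac1n\sum_js_j\Big).\tag{2}$$

Our aim is a lottery over envy-free allocations whose marginals are exactly $\sum_\ell p_\ell x^\ell$. This sum rewards every disagreement, but it depends on infinitely many answers. Drawing a single level at random, as in unbiased estimation of a series (Rhee & Glynn, 2015), is not enough. Two agents may agree on that level's grid and disagree on the rounded pieces, and then no negative envy is available to protect them.

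We therefore round *before* deciding whether to stop. The protocol keeps a *pool*, consisting of a weight $P$ and a fractional allocation $x$. A failed attempt stays in the pool, where later levels supply the missing negative envy.

> **Algorithm 2: Truthful Envy-Free Division**
>
> Set $P=0$ and $x_i\equiv\frac1n$. For $\ell=1,2,\dots$:
>
> 1. Add the marks $G_\ell$. Put two agents in the same class if their records agree on $G_\ell$.
> 2. Set $x\leftarrow\dfrac{Px+p_\ell x^\ell}{P+p_\ell}$, and then $P\leftarrow P+p_\ell$.
> 3. If $\mathrm{Envy}_{i\to j}(x)>-2\varepsilon_\ell$ for some $i,j$ in different classes, go to the next level.
> 4. Run Algorithm 1 on $x$ with accuracy $\varepsilon_\ell$. For each class $C$ and each $i\in C$, set $x_i\leftarrow\frac1{|C|}\sum_{j\in C}\mathbf 1_{B_j}$.
> 5. If some agent values two pieces of her own class differently, go to the next level.
> 6. Draw $U_\ell$ uniformly from $[0,1]$. If $U_\ell\le\frac P{P+4^{-\ell}}$, hand out the pieces of each class to its members in uniformly random order and halt. Otherwise set $P\leftarrow0$.

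The analysis has three ingredients:

- Under (2), the negative envy between two agents is a multiple of their squared disagreement. The loss from lying is a multiple of the squared lie.
- At level $\ell$, the negative envy between different classes is polynomially small in $N_\ell$, while the rounding error is exponentially small. The former eventually outweighs the latter.
- An agent can influence the rounding and the tests in Steps 3 and 5. The stopping probability in Step 6 is chosen so that this influence cannot raise her expected utility.

**Remark 2** *(Honest agents are always protected).* Any output of Algorithm 2 is envy-free for the recorded values. So an honest agent never envies anyone, however the others behave.

## 5. Protocol-Independent Lower Bound

**Why the obvious argument fails.** One might try to deduce a lower bound from the hardness of perfect partitions. That argument covers only protocols with marginals $1/n$, and Theorem 2 shows that truthful protocols can avoid these.

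**Our approach.** We hide a short interval $J$ that some agents slightly favor. An agent of *type* $\theta\in[0,1]$ has density proportional to $1+\theta\mathbf 1_J$. Until the protocol locates $J$, this interval behaves like an indivisible good and the rest of the cake behaves like money.

For the type vectors in Table 1, proportionality then forces $J$ to go to agent 1. Each $\theta^j$ differs from $\theta^0$ only in agent $j$'s type, and deterring all $n$ of these deviations takes more cake than there is. This step is in the spirit of classical impossibility results for allocation with money (Green & Laffont, 1979; Tadenuma & Thomson, 1995).

| Type vector | Agent 1 | Agent $j$ | Other agents |
|---|---|---|---|
| $\theta^0$ | $1$ | $0$ | $0$ |
| $\theta^1$ | $\frac1{2n}$ | $0$ | $0$ |
| $\theta^j$ $(2\le j\le n)$ | $1$ | $\frac1n$ | $0$ |

*Table 1: Type vectors in the hard instance.*

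The protocol must therefore search for $J$, which gives the $\log\frac1\Delta$ term. For the $\frac1w$ term, we make $J$ far too short to find and hide a second disagreement in one of $\Theta(1/w)$ places. Appendix C proves the following.

**Theorem 3.** *Let $n\ge2$, $w\le\frac16$ and $\Delta\le\min\{\frac w{16},(64n)^{-4}\}$. Consider any finite protocol that is TIE and always proportional, possibly leaving cake unallocated. There is a $(w,\Delta)$-separated profile, with piecewise constant densities in $[\frac12,2]$, on which the protocol makes at least*
$$\max\Big\{\frac1{24w},\ \frac12\log\frac1\Delta\Big\}$$
*queries with probability at least $\frac1{32n}$.*

Letting $\Delta\to0$ shows that no function of $n$ bounds even the expected number of queries.

## 6. Opponents Who React

Call a protocol *strongly TIE* if honesty maximizes each agent's expected utility against all strategies of the others, including strategies that depend on her earlier answers. The approximate protocols of Section 3 and of Brânzei & Miltersen (2015) have this property, since every agent expects $1/n$ whatever anyone says. Exact fairness rules it out.

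**Theorem 4.** *For every $n\ge2$, no finite protocol is both strongly TIE and always proportional, even if it may leave cake unallocated.*

The proof, in Appendix D, lets the opponents copy an agent who is honest and disagree with her if she lies.

**Comparison.** Combining the results gives the following picture:

| Fairness in every run | TIE | Strongly TIE |
|---|---|---|
| Envy at most $\varepsilon$ | Bounded (known) | Bounded (known) |
| Exactly proportional or exactly envy-free | Finite, not bounded (Theorems 2 and 3) | Impossible (Theorem 4) |

## 7. Conclusion

Truthfulness in expectation and exact envy-freeness can be achieved together with finitely many Robertson–Webb queries, but not with boundedly many. Our bounds match for each fixed number of agents. They do not match in $n$, where the factors are $n^4$ and $1/n$. Natural next steps are (i) to close that gap, (ii) to determine the complexity when $\Delta$ is much larger than $w$, and (iii) to handle unequal entitlements.

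# Appendix

## A. Proof of Theorem 1 (Unbiased Rounding)

**Shared cells.** The polytope in Step 2 is defined by nonnegativity, one equation per cell, and at most $2n^2$ further equations. A vertex has no more positive coordinates than there are equations, and every cell accounts for at least one. Hence at most $2n^2$ cells are shared after each sparsification.

Each repetition in Step 3 therefore adds at most $2n^3$ marks. Step 5 adds fewer than $n$, since one mark suffices to cut a prescribed value from a union of cells. This gives the query bound.

A zero coordinate stays zero under sparsification, because its new value is nonnegative with mean zero. So every shared cell lies inside a previously shared cell, on one side of each agent's bisecting mark. After Step 3, the shared cells have total recorded value at most
$$\delta:=2n^22^{-T}\le\frac\varepsilon{6n}$$
for every agent. Thus $|\hat V_i(Y_k)-\hat V_i(y_k)|\le\delta$ for every agent $i$ and part $k$, where $\hat V_i(y_k)$ still has its initial value.

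**Step 5 is feasible.** Let $a$ be the leader of $C$, and let $u=\hat V_a(x_a)$. Since $x$ is envy-free, $u\ge\frac1n$, and so $\frac\varepsilon2u\ge3\delta$. The common value that the pieces must reach is
$$t=\frac1{|C|}\Big(\hat V_a(Y_C)+\sum_{j\in C}\hat V_a(Y_j)\Big)\ge u-2\delta.$$
Each $j\in C$ has $\hat V_a(Y_j)\le(1-\frac\varepsilon2)u+\delta\le t$. The shortfalls $t-\hat V_a(Y_j)$ are therefore nonnegative, and they sum to $\hat V_a(Y_C)$. The leader cuts $Y_C$ into pieces of these values, which proves (b).

**Accuracy.** We have $Y_j\subseteq B_j\subseteq Y_j\cup Y_C$ and $\hat V_i(Y_C)\le\frac\varepsilon2+\delta$. Hence
$$\hat V_i(x_j)-\tfrac\varepsilon2-\delta\ \le\ \hat V_i(B_j)\ \le\ \hat V_i(x_j)+\tfrac\varepsilon2+2\delta,$$
which gives (a).

**Unbiasedness.** Adding marks does not change the functions $y_k$. Each random step preserves them in expectation, conditional on the history. So $\mathbb E[V(Y_k)]$ equals the initial value of $V(y_k)$, for any valuation $V$ and any strategies. Step 5 moves cake only within a class, and (c) follows. ∎

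## B. Proof of Theorem 2 (Upper Bound)

### B.1 Main Steps via Auxiliary Results

For functions $F,F'$ defined on the grid, let
$$D_\ell(F,F')=\frac1{N_\ell}\sum_{z\in G_\ell}\big(F(z)-F'(z)\big)^2.$$
With probability one, $U_\ell\le\frac34$ for infinitely many $\ell$. We take this event as the set of seeds.

We use four lemmas, concerning respectively a single level, the pool, termination, and incentives.

**Lemma 1.** *The tuple $x^\ell$ is a fractional allocation, and*
$$\mathrm{Envy}_{i\to j}(x^\ell)=-\frac1{2n}D_\ell(\hat F_i,\hat F_j).$$
*Moreover, fix the other agents' records on $G_\ell$, and let $u_\ell$ be the value of $V_i(x_i^\ell)$ when $\hat F_i=F_i$ on $G_\ell$. Then, for any record $\hat F_i$,*
$$V_i(x_i^\ell)=u_\ell-\frac{n-1}{2n^2}D_\ell(F_i,\hat F_i).\tag{3}$$

**Lemma 2.** *Under any strategies, $x$ is always envy-free and satisfies $x_i=x_j$ within each class. Any output is envy-free for the recorded values. After Step 2 of level $\ell$,*
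$$-\mathrm{Envy}_{i\to j}(x)\ge\frac3{2nN_\ell^3}\max_{z\in G_\ell}\big(\hat F_i(z)-\hat F_j(z)\big)^2.\tag{4}$$

**Lemma 3.** *If all agents except possibly one answer according to fixed valuations, then the protocol halts for every seed.*

**Lemma 4.** *Suppose that each $j\ne i$ answers according to $V_j$. Then every strategy of agent $i$ gives*
$$\mathbb E[V_i(A_i)]\le\sum_\ell p_\ell u_\ell.$$
*If she answers according to a valuation with distribution function $F'$, then*
$$\mathbb E[V_i(A_i)]=\sum_\ell p_\ell u_\ell-\frac{n-1}{2n^2}\sum_\ell p_\ell D_\ell(F_i,F').\tag{5}$$

**Proof of Theorem 2 from these lemmas.** Lemmas 2 and 3 show that the protocol is always envy-free and finite. Lemma 4 with $F'=F_i$ shows that it is TIE. If $F'\ne F_i$, then by continuity they differ at some grid point, so the loss in (5) is positive.

For the query bound, let
$$N^*=\max\Big\{32,\ \frac1w,\ 2\log\frac{2n}{\Delta^2}\Big\},$$
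and let $\ell^*$ be the first level with $N_{\ell^*}\ge N^*$. Since $N_1\le N^*$, we have $N_{\ell^*}\le2N^*$. Consider any level $\ell\ge\ell^*$ that the run reaches.

- Every closed interval of length $w$ meets $G_\ell$. So the classes are exactly the sets of agents with equal valuations, and the maximum in (4) is at least $\Delta^2$ for agents in different classes.
- We have $2^{N_\ell/2}\ge N_\ell^3$ and $2^{N_\ell/2}\ge2n/\Delta^2$. Hence the right-hand side of (4) is at least $2\varepsilon_\ell$ for such agents, and Step 3 is passed.
- Every agent has the same valuation as her leader, so Step 5 is passed by Theorem 1(b).
- Since $P\ge p_\ell$, Step 6 halts with probability at least $\frac34$.

Level $\ell^*+k$ is thus reached with probability at most $4^{-k}$. By Theorem 1 and $N_\ell\ge\log n$, level $\ell$ costs $O(n^4N_\ell)$ queries. The expected total is
$$O(n^4)\Big(\sum_{\ell\le\ell^*}N_\ell+\sum_{k\ge1}4^{-k}2^kN_{\ell^*}\Big)=O(n^4N^*).\qquad∎$$

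### B.2 Proof of Lemma 1 (Quadratic Negative Envy)

For $f\in[0,1]$, both $f-\frac12f^2$ and $\frac12f^2$ lie in $[0,\frac12]$. So $|s_i-s_j|\le\frac12$ pointwise, and the functions in (2) are nonnegative. They sum to $1$.

Let $V$ be any valuation, with distribution function $F$. Integrating (1) and completing the square gives
$$V(s_j)=\frac1{2N_\ell}\sum_{z\in G_\ell}F(z)^2-\frac12D_\ell(F,\hat F_j).\tag{6}$$
Since $x_j^\ell-x_i^\ell=(s_j-s_i)/n$, the first claim follows by applying (6) to a valuation consistent with agent $i$'s record. Her record enters $x_i^\ell$ only through the term $\frac{n-1}{n^2}s_i$, so (6) with $V=V_i$ gives (3). ∎

### B.3 Proof of Lemma 2 (The Pool Stays Envy-Free)

Both properties of $x$ hold initially. Step 1 only refines the classes, since the grids are nested. New marks do not change the recorded values of existing fractional allocations.

Step 2 mixes $x$ with $x^\ell$, which is envy-free by Lemma 1 and equal within classes by construction. The weight of $x^\ell$ in the mixture is at least $p_\ell\ge3/N_\ell^2$, because the total weight is at most $1$. Keeping only the largest term of $D_\ell$ in Lemma 1 gives (4).

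Suppose that Step 4 is reached. Let $k$ be in the class of $i$, and let $j$ be in another class. By Theorem 1(a) and the test in Step 3,
$$\hat V_i(B_k)\ge\hat V_i(x_i)-\varepsilon_\ell\ge\hat V_i(x_j)+\varepsilon_\ell\ge\hat V_i(B_j).\tag{7}$$
Averaging (7) over the two classes shows that the new $x$ is envy-free. It is equal within classes by definition.

If Step 5 is also passed, each agent is indifferent among the pieces of her class. Together with (7), this makes every assignment in Step 6 envy-free. ∎

### B.4 Proof of Lemma 3 (Termination)

Suppose that a run is infinite. The classes only get finer, so they are constant from some level onward.

Two agents in different final classes disagree by a fixed positive amount at some grid point. Since $N_\ell^3\varepsilon_\ell\to0$, inequality (4) shows that Step 3 is passed at all sufficiently late levels.

Now take two agents $i,j$ in the same final class. At least one of them, say $j$, answers according to a continuous distribution function $F_j$. The record of $i$ is nondecreasing and agrees with $F_j$ on the dense set $\bigcup_\ell G_\ell$. It therefore agrees with $F_j$ at every mark. By Theorem 1(b), Step 5 is also passed at all sufficiently late levels.

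At one of these levels we have $U_\ell\le\frac34\le\frac P{P+4^{-\ell}}$. The protocol halts there, a contradiction. ∎

### B.5 Proof of Lemma 4 (Incentives)

The other agents' answers on each grid are determined by their valuations. So the numbers $u_k\in[0,1]$ do not depend on the run.

While the protocol is running, let $\ell$ be the number of times Step 2 has been executed, and define
$$\Phi=\frac{P\,V_i(x_i)+\sum_{k>\ell}p_ku_k}{P+4^{-\ell}}.$$
Once it has halted, let $\Phi=V_i(A_i)$. Here $V_i$ is agent $i$'s true valuation. We always have $\Phi\in[0,1]$, and initially $\Phi=\sum_kp_ku_k$. Only three steps can change $\Phi$:

- *Step 2 of level $\ell$.* The denominator is unchanged, since $4^{-(\ell-1)}=p_\ell+4^{-\ell}$. The numerator changes by $p_\ell\big(V_i(x_i^\ell)-u_\ell\big)$, which is nonpositive by (3).
- *Step 4.* Beforehand, $x_j=x_i$ throughout agent $i$'s class. So Theorem 1(c) shows that $V_i(x_i)$, and hence $\Phi$, is preserved in conditional expectation.
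- *Step 6.* With probability $\frac P{P+4^{-\ell}}$, the protocol halts and gives agent $i$ a piece of expected value $V_i(x_i)$. Otherwise $\Phi$ becomes $4^\ell\sum_{k>\ell}p_ku_k$. The weighted average of these two values is the previous $\Phi$.

Thus $\Phi$, observed at the end of each level, is a bounded supermartingale. By Lemma 3 it eventually equals $V_i(A_i)$, and bounded convergence gives the first claim.

If agent $i$ answers according to $F'$, every $x^k$ is deterministic. Repeat the argument with $u_k$ replaced by $V_i(x_i^k)$. Step 2 now leaves $\Phi$ unchanged, so $\Phi$ is a martingale and $\mathbb E[V_i(A_i)]=\sum_kp_kV_i(x_i^k)$. Substituting (3) gives (5). ∎

## C. Proof of Theorem 3 (Lower Bound)

### C.1 Main Steps via Auxiliary Results

We will use the following observation here and in Appendix D.

**Fact 1.** *Suppose that two strictly increasing distribution functions agree outside an open interval $I$. If a query to one of them produces a mark outside $I$, then the same query to the other has the same answer.*

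Fix a protocol as in Theorem 3, and let $Q$ be its number of queries. Let $\eta\le\frac1{64n}$ be a power of $2$. Divide $[\frac12,1]$ into $\frac1{2\eta}$ intervals of length $\eta$, and let $J$ be one of them, chosen uniformly at random. An agent of type $\theta$ has density
$$\frac{1+\theta\mathbf 1_J}{1+\theta\eta}.$$
For an output $(A_1,\dots,A_n)$, let $q_i=\lambda(A_i\cap J)/\eta$. We say that $J$ is *split* if $0<q_i<1$ for some $i$. A query *hits* $J$ if its mark lies in the interior of $J$.

**Lemma 5.** *For at least one of the type vectors $\theta^1,\dots,\theta^n$, the interval $J$ is split with probability at least $\frac1{8n}$.*

**Lemma 6.** *If $J$ is split, then some query hits $J$.*

**Lemma 7.** *For any fixed type vector and seed, the probability that one of the first $k$ queries hits $J$ is at most $2^{k+2}\eta$.*

**Proof of Theorem 3 from these lemmas.** Take $k=\lfloor\log\frac1{64n\eta}\rfloor$, so that the bound in Lemma 7 is at most $\frac1{16n}$. By Lemmas 5 and 6, some type vector has $Q>k$ with probability at least $\frac1{16n}$. Averaging over $J$ yields a fixed profile on which
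$$\mathbb P\Big[Q>\log\frac1{64n\eta}\Big]\ge\frac1{16n}.\tag{8}$$
This profile has at most three distinct types, any two of which differ by at least $\frac1{2n}$. On $[0,\frac12]$, the distribution function of type $\theta$ is $z/(1+\theta\eta)$.

*The term $\log\frac1\Delta$.* Choose $\eta\in[32n\Delta,64n\Delta]$. On $[\frac14,\frac12]$, the distribution functions of distinct types differ by at least
$$\frac14\cdot\frac{\eta/(2n)}{(1+\eta)^2}\ge\frac\eta{32n}\ge\Delta.$$
So the profile in (8) is $(w,\Delta)$-separated. Since $\Delta\le(64n)^{-4}$,
$$\log\frac1{64n\eta}\ge\log\frac1{(64n)^2\Delta}\ge\frac12\log\frac1\Delta.$$

*The term $\frac1w$.* Place $R=\lfloor\frac1{6w}\rfloor\ge\frac1{12w}$ disjoint open blocks of length $3w$ in $[0,\frac12]$. Choose $\eta\le\Delta$ so small that $\log\frac1{64n\eta}\ge R$, and call the profile in (8) the *base profile*.

Pick a block uniformly at random. Let $\psi$ be the continuous function that is $0$ outside the block, $1$ on its middle third, and linear on the other two thirds. Add $0$, $2\Delta\psi$ or $4\Delta\psi$ to each agent's distribution function, using a different multiple for each type.

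Densities change by at most $4\Delta/w\le\frac14$, so they remain in $[\frac12,2]$. The base distribution functions differ by at most $\eta\le\Delta$ on $[0,\frac12]$. Hence distinct types now differ by at least $\Delta$ on the middle third, and the new profile is $(w,\Delta)$-separated.

Fix a seed for which the run on the base profile makes more than $R$ queries. Its first $\lfloor R/2\rfloor$ marks miss at least half of the blocks. If the chosen block is missed, Fact 1 shows that the run on the new profile receives the same answers to these queries, and so it asks another one. Therefore, for some choice of block, $Q>R/2\ge\frac1{24w}$ with probability at least $\frac1{32n}$.

The theorem follows by using whichever construction gives the larger bound. ∎

### C.2 Proof of Lemma 5 (Truthfulness Forces a Split)

Let $a_i=(\lambda(A_i)-\frac1n)/\eta$, so that $\sum_ia_i\le0$. The utility of an agent of type $\theta_i$ is an increasing affine function of $a_i+\theta_iq_i$. Proportionality reads
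$$a_i+\theta_iq_i\ge\frac{\theta_i}n.\tag{9}$$

Summing (9) gives $\sum_i\theta_iq_i\ge\frac1n\sum_i\theta_i$. In each row of Table 1, the right-hand side is positive and strictly exceeds the type of every agent other than agent 1. So if $J$ is not split, then $q_1=1$ and all other $q_j$ are zero.

Let $\mathbb E^j$ denote expectation under $\theta^j$, over both $J$ and the seed. Let $\pi$ be the largest probability of a split under $\theta^1,\dots,\theta^n$. Then $\mathbb E^1[q_1]\ge1-\pi$, and $\mathbb E^j[q_j]\le\pi$ for $j\ge2$.

Apply truthfulness at $\theta^0$ for each $J$, average over $J$, and then use (9). This gives
$$\mathbb E^0[a_1+q_1]\ge\mathbb E^1[a_1+q_1]\ge\frac1{2n^2}+\Big(1-\frac1{2n}\Big)(1-\pi)\ge1-\frac{n-1}{2n^2}-\pi$$
and, for $j\ge2$,
$$\mathbb E^0[a_j]\ge\mathbb E^j[a_j]\ge\frac1{n^2}-\frac\pi n.$$
The left-hand sides of these $n$ inequalities sum to at most $1$. Hence $2\pi\ge\frac{n-1}{2n^2}\ge\frac1{4n}$. ∎

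### C.3 Proof of Lemma 6 (A Split Requires a Hit)

Suppose that $J$ is split but no query hits it. Then each agent $i$ misses some nondegenerate subinterval $J_i\subseteq J$.

Fix $\tau\in(0,1)$, and move a $1-\tau$ fraction of her mass on $J$ uniformly onto $J_i$. By Fact 1, the run with the same seed is unchanged. Her new value for $A_i$ is at most $V_i(A_i\setminus J)+\tau$, and it must be at least $\frac1n$. Letting $\tau\to0$ gives $V_i(A_i\setminus J)\ge\frac1n$.

Her density outside $J$ is at most $1$, so $\lambda(A_i\setminus J)\ge\frac1n$. Summing over $i$ gives $1-\eta\ge1$, a contradiction. ∎

### C.4 Proof of Lemma 7 (Hitting Takes Many Queries)

Consider a query to an agent of type $\theta$ that does not hit $J$. It has at most two possible answers, depending on which side of $J$ its mark lies:

- $\mathrm{Eval}(z)$ returns $\frac z{1+\theta\eta}$ or $\frac{z+\theta\eta}{1+\theta\eta}$.
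- $\mathrm{Cut}(\alpha)$ returns $\alpha(1+\theta\eta)$ or $\alpha(1+\theta\eta)-\theta\eta$.

So, if there has been no earlier hit, there are at most $2^{t-1}$ possibilities for the $t$-th query.

A given Eval query hits at most one choice of $J$. A given query $\mathrm{Cut}(\alpha)$ hits $J=[b,b+\eta]$ only if $b<\alpha(1+\theta\eta)<b+2\eta$, which holds for at most two choices. Hence at most $2^{k+1}$ of the $\frac1{2\eta}$ choices of $J$ are hit within $k$ queries. ∎

## D. Proof of Theorem 4 (Opponents Who React)

### D.1 Main Steps via an Auxiliary Result

Let $I_1,I_2,\dots$ list the open subintervals of $(0,1)$ with rational endpoints. Let $\Lambda_k(z)$ be the distance from $z$ to the complement of $I_k$. Draw independent $\xi_k$ uniformly from $(0,2^{-k-1})$, and put
$$g=\sum_k\xi_k\Lambda_k.$$
Then $g$ is $\frac12$-Lipschitz, vanishes at $0$ and $1$, and is positive in between. Let $W^-$ and $W^+$ be the valuations with the strictly increasing distribution functions $z-g(z)$ and $z+g(z)$. Note that $W^+=2\lambda-W^-$.

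We need a version of the impossibility of exact division that also applies to randomized protocols.

**Lemma 8.** *Run any finite deterministic protocol on the profile $(\lambda,W^-,\dots,W^-)$. The event $\lambda(A_1)=W^-(A_1)=\frac1n$ has probability zero over $g$.*

**Proof of Theorem 4 from this lemma.** Consider a finite, always proportional protocol. Call a query *trivial* if its argument is $0$ or $1$. All strictly increasing distribution functions answer trivial queries alike, and no single allocation is proportional for all of them. So each seed determines a first nontrivial query.

Relabel the agents so that the event $E$ that this query goes to agent 1 has positive probability. By Lemma 8 and Fubini's theorem, we can fix $g$ so that the event in the lemma fails for almost every seed.

Let agent 1's true valuation be $W^+$. The other agents use the following strategy. If the first nontrivial query went to agent 1 and she answered as $\lambda$ would, they answer according to $W^-$. Otherwise they answer according to $W^+$.

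Since $g>0$ on $(0,1)$, the valuations $W^+$ and $\lambda$ answer every nontrivial query differently. So if agent 1 is honest, everyone answers according to $W^+$, and proportionality gives her exactly $\frac1n$.

Now let her answer according to $\lambda$ on $E$, and honestly otherwise. Outside $E$, she again gets $\frac1n$. On $E$, the protocol runs on $(\lambda,W^-,\dots,W^-)$, so proportionality gives $\lambda(A_1)\ge\frac1n$ and $W^-(A_1)\le\frac1n$. Almost surely, one of these inequalities is strict, and hence
$$W^+(A_1)=2\lambda(A_1)-W^-(A_1)>\frac1n.$$
The deviation is strictly profitable. ∎

### D.2 Proof of Lemma 8 (No Exact Piece)

Extend the protocol by asking agent 2 to evaluate every boundary point of $A_1$ at the end. Let $z_1,z_2,\dots$ be the marks produced by the queries to agents $2,\dots,n$, in order.

Suppose that $\lambda(A_1)=W^-(A_1)=\frac1n$. Then $A_1$ has at least one boundary point in $(0,1)$. Moreover, $\lambda(A_1)-W^-(A_1)=0$ is the sum of $g$ over these points, with signs $\pm1$. Consider the boundary point whose first appearance among the marks is latest. It shows that, for some $t$, $k$ and $\sigma\in\{-1,0,1\}^{t-1}$,
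$$z_1,\dots,z_{t-1}\notin I_k,\qquad z_t\in I_k,\qquad g(z_t)=\sum_{s<t}\sigma_sg(z_s).\tag{10}$$
There are countably many triples $(t,k,\sigma)$, so it suffices to show that (10) has probability zero for each one.

Fix all coefficients except $\xi_k$. Suppose that two values of $\xi_k$ both satisfy (10), giving functions $g,g'$ and $t$-th marks $z_t,z_t'$. By Fact 1, the two runs agree up to the $t$-th of these queries, and that query is the same in both. The sums in (10) agree too, so $g(z_t)=g'(z_t')$.

If the query is an Eval query, then $z_t=z_t'$. If it is $\mathrm{Cut}(\alpha)$, then $z_t-g(z_t)=\alpha=z_t'-g'(z_t')$, so again $z_t=z_t'$. But $g$ and $g'$ differ at every point of $I_k$, a contradiction.

Thus at most one value of $\xi_k$ satisfies (10), and Fubini's theorem completes the proof. ∎
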